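\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Smooth dependence by difference quotients]
{A short proof of smooth dependence on parameters for cohomology
equations over Anosov systems, with the sharp form of its application
to diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  De la Llave and Windsor showed that solutions of cohomology equations
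  over an Anosov diffeomorphism inherit the smoothness of the data in a
  parameter. We give a short proof, which applies one a priori estimate
  to difference quotients.

  Their main application concerns
  $\varphi_{f(x)}=\eta_x\circ\varphi_x$, where
  $\eta\in C^{k+\alpha}(M,\Diff^r(N))$,
  $\varphi\in C^{k+\alpha}(M,\Diff^1(N))$, and one $\varphi_p$ is $C^r$.
  For $k=0$ or $\alpha<1$ we prove that their conclusion,
  $\varphi\in C^{k+\alpha}(M,\Diff^r(N))$, holds if and only if the maps
  $x\mapsto D^j\eta_x(\varphi_x(y))$, $j\le r$, are uniformly
  $C^{k+\alpha}$. The original proof uses this condition tacitly.
  Examples show that the statement is false without it, and also false
  for $k\ge1$, $\alpha=\Lip$.
\end{abstract}

\keywords{Cohomology equations, Anosov diffeomorphisms, Liv\v{s}ic
  theory, dependence on parameters, diffeomorphism groups}

\maketitle

\section{Introduction}

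Let $f$ be a transitive Anosov diffeomorphism of a compact manifold $M$.
We study the regularity of a given solution $\varphi$ of
\begin{equation}\label{eq:cohomology}
  \varphi_{f(x)}=\eta_x\cdot\varphi_x ,
\end{equation}
where $\eta_x$ and $\varphi_x$ are linear maps between fibers of a
bundle, elements of a Lie group, or diffeomorphisms of a compact
manifold $N$. Solutions can be multiplied on the right by constants, so
we always prescribe the regularity of $\varphi_p$ at one point $p\in M$.

The commutative theory is due to Liv\v{s}ic \cite{Livsic72} and, in
higher regularity, to \cite{LlaveMM86,Journe88}. For
$\eta_x\in\Diff^r(N)$, the solutions obtained in
\cite{NiticaT96,LlaveW07} have fewer than $r$ derivatives along $N$. In
\cite{LlaveW08}, de la Llave and Windsor proposed to recover these
derivatives by treating the point of $N$ as a parameter. They gave
theorems on smooth dependence on parameters for bundle maps and for Lie
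groups. From the first they deduced that, for $0<\alpha\le\Lip$,
\begin{equation}\label{claim}
  \left.
  \begin{aligned}
    &\eta\in C^{k+\alpha}(M,\Diff^r(N)),\quad \varphi_p\in\Diff^r(N)\\
    &\varphi\in C^{k+\alpha}(M,\Diff^1(N))
  \end{aligned}\right\}
  \Longrightarrow \varphi\in C^{k+\alpha}(M,\Diff^r(N)).
\end{equation}
Later work on conjugacies between two bunched cocycles uses holonomies
and loses some regularity along $N$: one derivative in
\cite[Theorem~1.2]{BackesK16}, and an arbitrarily small amount, for
non-integer $r$, in \cite{Sadovskaya26}.

We derive the three results of \cite{LlaveW08} from one short lemma.
They are Theorems~\ref{bundle}, \ref{group} and \ref{diffeo} below. Two
corrections are unavoidable, because \eqref{claim} \emph{is false as
stated}.

First, the proof in \cite{LlaveW08} takes for granted that
$x\mapsto D^j\eta_x(\varphi_x(y))$ is $C^{k+\alpha}$ for $j\le r$. This
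does not follow from the hypotheses, since $D^r\eta_x$ is only
continuous on $N$ and the point $\varphi_x(y)$ moves with $x$.
Proposition~\ref{example1} gives an example in which some $\varphi_x$ is
not even $C^r$. Second, for $k\ge1$ and $\alpha=\Lip$ the result fails
already in the commutative case (Proposition~\ref{example2}).

For all other exponents, Theorem~\ref{diffeo} shows that the tacit
condition is necessary as well as sufficient. It therefore gives the
conclusion of \eqref{claim} in every instance in which that conclusion
is true.

\subsection{Sketch of the proofs}

\subsubsection{Dependence on parameters}

The argument of \cite{LlaveW08} differentiates the periodic orbit
obstruction and applies Liv\v{s}ic's existence theorem to produce a
candidate for the derivative. It then differentiates an infinite product
on the stable manifold of a periodic point, identifies the result with
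the candidate, and extends the identity to $M$ by density. Higher
derivatives come from a separate theory of commutative equations with
parameters, and the computation is repeated for Lie groups.

We need none of these steps. For matrices, \eqref{eq:cohomology} reads
\[
  T^u\varphi^u=(0,\varphi^u_p),\qquad
  T^uw=(w\circ f-\eta^uw,\ w(p)).
\]
Each $T^u$ is bounded below, because multiplication by $\varphi^u$ turns
it into the commutative operator. Under $T^u$ the difference quotients
of $\varphi$ become difference quotients of the data. These converge, so
those of $\varphi$ converge too. The derivative solves an equation with
the same operator $T^u$, and the argument repeats.

The change of unknown that removes $\eta$ also occurs in
\cite{LlaveW08}. Combining an a priori estimate with difference
quotients is a standard device, familiar from Nirenberg's method in
elliptic regularity.

\subsubsection{Diffeomorphism groups}

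Here we keep the bootstrap of \cite{LlaveW08}. The derivative
$D\varphi_x(y)$ solves a linear equation with parameter $y$ and
generator $D\eta_x(\varphi_x(y))$. The generator involves $\varphi$ but
not $D\varphi$, so each use of the linear result gains one derivative.

\section{Dependence of solutions on parameters}

\subsection{Notation and the commutative estimate}

Manifolds are smooth, second countable and without boundary. We write
$s=k+\alpha$, where $k\ge0$ is an integer and $0<\alpha\le\Lip$, and
$\|\cdot\|_s$ for the norm of $C^s(M)$. In formulas $\Lip$ counts as
$1$. We call $s$ \emph{admissible} if $k=0$ or $\alpha<1$.

Until Section~\ref{sec:examples}, $s$ is admissible, $f$ is a transitive
Anosov diffeomorphism of class $C^1$ and $C^s$, and $r\ge1$ is an
integer. The point $p\in M$ is arbitrary; it need not be periodic.

\begin{defn}
  Let $U$ be open in a Euclidean space, let $h:M\times U\to\R^d$, and
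  write $h^u=h(\cdot,u)$. We say that $h\in C^{s,m}$ if the derivatives
  $\partial_u^jh$, $|j|\le m$, exist and are continuous on $M\times U$,
  and $\|\partial_u^jh^u\|_s$ is locally bounded in $u$. We put
  $\hat C^{s,m}=C^m(U,C^s(M))$.
\end{defn}

These are the classes of \cite{LlaveW08}, read locally in $u$ since the
question is local. They are preserved by products and by composition on
the left with smooth maps, so they make sense for maps into manifolds.

We treat both at once and write $\cC^m$ for either. For $\hat C^{s,m}$,
\emph{convergence} will mean convergence in $\|\cdot\|_s$. For
$C^{s,m}$, it will mean uniform convergence with $\|\cdot\|_s$ bounded.
In both cases limits lie in $C^s$, products of convergent sequences
converge, and $h\in\cC^0$ means that $h^v$ converges to $h^u$ as
$v\to u$. If $h\in\cC^1$, the formula
\[
  \frac{h^{u+te}-h^u}{t}=\int_0^1\partial_eh^{u+\theta te}\,d\theta
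\]
shows that these quotients converge to $\partial_eh^u$ as $t\to0$, and
that $\|h^v-h^u\|_s\to0$ as $v\to u$.

We use the classical regularity theorem for real functions, which
involves no parameters: \emph{if $k\ge1$, $0<\alpha<1$, $v$ is
continuous and $v\circ f-v\in C^s$, then $v\in C^s$}
\cite{LlaveMM86,Journe88}. See \cite[Theorem~0.1, IV]{Wilkinson13} for
this formulation. We need it as an estimate, which is also well known.

\begin{proposition}\label{scalar}
  There is $C$ such that, for all $v\in C^s(M)$,
  \[
    \|v\|_s\le C\bigl(\|v\circ f-v\|_s+|v(p)|\bigr).
  \]
\end{proposition}

\begin{proof}
  Let $g=v\circ f-v$. For $x,x'$ on one local stable manifold,
  \[
    |v(x)-v(x')|=\Bigl|\sum_{n\ge0}\bigl(g(f^nx')-g(f^nx)\bigr)\Bigr|
    \le C\|g\|_\alpha\,d(x,x')^\alpha .
  \]
  The same bound holds on local unstable manifolds, hence for all nearby
  $x,x'$ by the local product structure. The orbit of $p$ meets every
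  component of $M$, so $\sup|v|\le|v(p)|+C\|g\|_\alpha$. This settles
  $k=0$.

  Let $k\ge1$. If $v_n\circ f-v_n$ converges in $C^s$ and $v_n(p)$
  converges, then $v_n$ converges uniformly by the case $k=0$, and the
  limit is $C^s$ by the regularity theorem. So the injective operator
  $v\mapsto(v\circ f-v,v(p))$ on $C^s$ has closed range, and the open
  mapping theorem applies.
\end{proof}

\subsection{Bundle maps}

The following lemma is the core of the paper.

\begin{lemma}\label{main}
  Let $A\in\cC^r$ take values in $d\times d$ matrices. Suppose that for
  each $u$ separately there are $C^s$ matrix functions $P,Q$ on $M$,
  possibly rectangular, with
  \begin{equation}\label{PQ}
    QP=\Id,\qquad A^u=(P\circ f)\,Q .
  \end{equation}
  Put $T^uw=(w\circ f-A^uw,\ w(p))$. Let $w^u\in C^s(M,\R^d)$ be any
  family, and put $b^u=T^uw^u$. If $b\in\cC^m$ with $0\le m\le r$, then
  $w\in\cC^m$.
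\end{lemma}

\begin{proof}
  Fix $u$. If $z\in C^s$ and $z\circ f-A^uz=g$, then by \eqref{PQ}
  \[
    (Qz)\circ f-Qz=(Q\circ f)\,g,\qquad z\circ f=(P\circ f)\,Qz+g .
  \]
  The first identity and Proposition~\ref{scalar} bound $Qz$, and the
  second then bounds $z$:
  \begin{equation}\label{below}
    \|z\|_s\le C_u\|T^uz\|_s .
  \end{equation}
  It follows that \emph{if $T^uz_n$ converges, so does $z_n$}. For norm
  convergence, $z_n$ is Cauchy by \eqref{below}. In the other case $z_n$
  is bounded in $C^s$ by \eqref{below}. Also $T^uz_n$ is Cauchy in
  $C^{\alpha/2}$, because $\|g\|_{\alpha/2}^2\le C\|g\|_\alpha\sup|g|$,
  and then so is $z_n$, by \eqref{below} with exponent $\alpha/2$.

  We apply this to the identity
  \begin{equation}\label{difference}
    T^u(w^v-w^u)=b^v-b^u+\bigl((A^v-A^u)w^v,\ 0\bigr).
  \end{equation}
  As $v\to u$ we have $\|A^v-A^u\|_s\to0$, so \eqref{below} gives
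  $\|w^v\|_s\le O(1)+o(1)\|w^v\|_s$. Hence $\|w^v\|_s$ stays bounded,
  the right side of \eqref{difference} converges to $0$, and $w^v$
  converges to $w^u$. This is the case $m=0$.

  Let $m\ge1$ and assume the lemma for $m-1$, so that $w\in\cC^{m-1}$.
  Put $v=u+te$ in \eqref{difference} and divide by $t$. The right side
  converges as $t\to0$, and therefore so does $(w^{u+te}-w^u)/t$. Thus
  $\partial_ew^u$ exists, lies in $C^s$, and satisfies
  \begin{equation}\label{derivative}
    T^u\partial_ew^u=\partial_eb^u+\bigl((\partial_eA^u)w^u,\ 0\bigr).
  \end{equation}
  The right side is in $\cC^{m-1}$. The lemma for $m-1$ gives
  $\partial_ew\in\cC^{m-1}$ for every $e$, so $w\in\cC^m$.
\end{proof}

In the next two theorems we state explicitly that the solution is
invertible and continuous in $x$. Both properties are used in
\cite{LlaveW08}. Nothing is assumed about its dependence on $u$, except
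at $p$.

\begin{theorem}\label{bundle}
  Let $E$ be a smooth vector bundle over a compact manifold $N$, let
  $\sigma\in C^r(U,N)$, and let $\tau:M\times U\to N$ be in $\cC^r$. Let
  \[
    \varphi_x^u:E_{\sigma(u)}\to E_{\tau(x,u)},\qquad
    \eta_x^u:E_{\tau(x,u)}\to E_{\tau(f(x),u)}
  \]
  be linear isomorphisms, continuous in $x$, with
  $\varphi^u_{f(x)}=\eta^u_x\varphi^u_x$. If $\eta\in\cC^r$ and
  $u\mapsto\varphi_p^u$ is $C^r$, then $\varphi\in\cC^r$.
\end{theorem}

\begin{proof}
  Embed $E$ in $N\times\R^d$ and, locally in $u$, choose a $C^r$ frame
  of $E_{\sigma(u)}$. Then $\varphi$ becomes an injective matrix $P$,
  with left inverse $Q=(P^{\top}P)^{-1}P^{\top}$. Extend $\eta$ by zero
  on $E_\tau^\perp$ to a matrix $A\in\cC^r$. Then \eqref{PQ} holds, and
  $P^u,Q^u\in C^s$ by Proposition~\ref{continuous} below. Since
  $T^uP^u=(0,P^u(p))$, Lemma~\ref{main} applies to the columns of $P$.
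\end{proof}

The next proposition serves only to weaken ``$C^s$ in $x$'' to
``continuous in $x$'', and is not used for diffeomorphism groups. Its
proof is the usual argument along stable and unstable leaves; compare
\cite{LlaveMM86,NiticaT98}. It uses Journ\'e's lemma \cite{Journe88}:
\emph{for $k\ge1$ and $0<\alpha<1$, a function that is uniformly $C^s$
along two transverse continuous foliations with uniformly $C^s$ leaves
is $C^s$.}

\begin{proposition}\label{continuous}
  If $P,Q$ are continuous on $M$, $QP=\Id$, and $A=(P\circ f)Q$ is
  $C^s$, then $P$ and $Q$ are $C^s$.
\end{proposition}

\begin{proof}
  Let $W$ be the local stable manifold of $x_0$, and $x_n=f^nx_0$. Since
  $f^n|_W$ contracts exponentially in $C^s$, the functions
  $E_n=A\circ f^n-A(x_n)$ satisfy $\|E_n\|_{C^s(W)}\le C\theta^n$ with
  $\theta<1$, uniformly in $x_0$. Expand the product
  \[
    B_n=(A(x_{n-1})+E_{n-1})\cdots(A(x_0)+E_0)=(P\circ f^n)\,Q .
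  \]
  Each run $A(x_{j-1})\cdots A(x_i)=P(x_j)Q(x_i)$ is bounded, so
  $\|B_n\|_{C^s(W)}\le C\prod_j(1+C\theta^j)$. Now
  \[
    Q(x_{n+1})B_{n+1}-Q(x_n)B_n=Q(x_{n+1})E_nB_n ,
  \]
  so $Q(x_n)B_n$ converges in $C^s(W)$. Its pointwise limit is $Q$.
  Hence $Q$, and with it $P\circ f=AQ^{\top}(QQ^{\top})^{-1}$, is
  uniformly $C^s$ on stable leaves. For unstable leaves, replace
  $(f,P,Q)$ by $(f^{-1},Q^{\top},P^{\top})$. Conclude by the local
  product structure if $k=0$, and by Journ\'e's lemma if $k\ge1$.
\end{proof}

\begin{remark}
  The constant in \eqref{below} depends on $u$ only through $\|P\|_s$
  and $\|Q\|_s$. When these and the bounds on the data are uniform on
  $U$, \eqref{derivative} gives uniform bounds on the derivatives.
  Lemma~\ref{main} and its proof also hold for operators on Banach
  spaces, since Proposition~\ref{scalar} extends to Banach valued $v$ by
  applying linear functionals.
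\end{remark}

\subsection{Lie group valued cocycles}

\begin{theorem}\label{group}
  Let $G$ be a Lie group and let $\eta:M\times U\to G$ be in $\cC^r$.
  Let $\varphi:M\times U\to G$ be continuous in $x$ and solve
  $\varphi^u_{f(x)}=\eta^u_x\varphi^u_x$. If $u\mapsto\varphi^u_p$ is
  $C^r$, then $\varphi\in\cC^r$.
\end{theorem}

\begin{proof}
  For closed matrix groups this is Theorem~\ref{bundle} with $E$
  trivial. We use that case twice.

  First, it gives $\Ad\varphi\in\cC^r$ as a matrix function. The same
  holds as a map into $\Ad(G)\cong G/Z$, where $Z=\ker\Ad$. Indeed, a
  Lie subgroup meets a chart of its coset foliation in countably many
  plaques, so $\Ad\varphi$ lies locally in one plaque.

  Fix $u_0$. Take a smooth local section $\kappa$ of $\Ad:G\to\Ad(G)$
  with $\kappa(\Id)=e$, and a smooth $g:M\to G$ uniformly close to
  $\varphi^{u_0}$. For $u$ in a small ball about $u_0$, the map
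  $\gamma=g\,\kappa(\Ad(g^{-1}\varphi))$ is in $\cC^r$, and
  $z=\gamma^{-1}\varphi$ takes values in $Z$. Now $z^{u_0}$ is close to
  $e$, each $z^u$ is continuous, and so is each $u\mapsto z^u(f^jp)$.
  Hence $z$ takes values in the identity component of $Z$. This group is
  connected and abelian, so it is isomorphic to $\R^a\times\T^b$, a
  closed matrix group. Since
  $(z\circ f)z^{-1}=(\gamma\circ f)^{-1}\eta\,\gamma$ is in $\cC^r$ and
  $z_p$ is $C^r$, we get $z\in\cC^r$. Thus $\varphi=\gamma z\in\cC^r$.
\end{proof}

\section{Equations with values in diffeomorphism groups}

Let $N$ be a compact manifold, embedded in $\R^d$. As in
\cite{LlaveW08}, a family of $C^r$ diffeomorphisms belongs to
$C^s(M,\Diff^r(N))$ if its derivatives in $y\in N$ of order at most $r$
are $C^s$ in $x$, uniformly in $y$. That is, it is in $C^{s,r}$ when $y$
ranges over a chart. We extend $\eta_x$ to a neighborhood of $N$ by
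composing it with the nearest point projection, so that $D^j\eta_x$ is
an ordinary derivative.

\begin{theorem}\label{diffeo}
  Let $\eta\in C^s(M,\Diff^r(N))$. Let $\varphi\in C^s(M,\Diff^1(N))$
  solve
  \begin{equation}\label{eq:diffeo}
    \varphi_{f(x)}=\eta_x\circ\varphi_x ,
  \end{equation}
  with $\varphi_p\in\Diff^r(N)$, and put
  $A_j(x,y)=D^j\eta_x(\varphi_x(y))$. Then
  $\varphi\in C^s(M,\Diff^r(N))$ if and only if
  \begin{equation}\label{condition}
    \sup_{y\in N}\|A_j(\cdot,y)\|_s<\infty,\qquad 1\le j\le r .
  \end{equation}
\end{theorem}

\begin{proof}
  Assume \eqref{condition}. The $A_j$ are continuous, so they are in
  $C^{s,0}$. Let $y$ range over a chart, and put $P=D_y\varphi$ and
  $Q=(P^{\top}P)^{-1}P^{\top}$. Both are $C^s$ in $x$. Differentiating
  \eqref{eq:diffeo} gives $P\circ f=A_1P$. Since $A_1$ and $Q$ vanish on
  the normal space to $N$ at $\varphi_x(y)$, we have $A_1=(P\circ f)Q$.

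  Suppose that $\varphi\in C^{s,m}$ with $1\le m<r$. By the chain rule,
  the $y$-derivatives of $A_1$ of order at most $m$ are polynomials in
  $A_1,\dots,A_{m+1}$ and the $y$-derivatives of $\varphi$ of order at
  most $m$. So $A_1\in C^{s,m}$. Lemma~\ref{main}, applied to the
  columns of $P$, gives $P\in C^{s,m}$, that is,
  $\varphi\in C^{s,m+1}$. By induction $\varphi\in C^{s,r}$, and each
  $\varphi_x$ is in $\Diff^r(N)$ by the inverse function theorem.

  Conversely, let $\varphi\in C^{s,r}$. Since
  $\eta_x=\varphi_{f(x)}\circ\varphi_x^{-1}$, each $A_j(x,y)$ is a
  smooth function of the $r$-jets of $\varphi_x$ and $\varphi_{f(x)}$ at
  $y$. These jets are uniformly $C^s$ in $x$ and range over a compact
  set of invertible jets, which gives \eqref{condition}.
\end{proof}

Condition \eqref{condition} can often be checked on $\eta$ alone.

\begin{corollary}
  Let $\eta$ and $\varphi$ satisfy the hypotheses of
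  Theorem~\ref{diffeo}, with $r\ge2$.
  \begin{enumerate}
  \item If $k=0$, then $\varphi\in C^\alpha(M,\Diff^{r-1}(N))$. If
    moreover the $\eta_x$ are bounded in $C^{r+\beta}$,
    $0<\beta\le\Lip$, then $\varphi\in C^{\alpha\beta}(M,\Diff^r(N))$.
  \item If $k\ge1$ and the $y$-derivatives of $\eta$ of order at most
    $r$ are $C^s$ on $M\times N$, then $\varphi\in C^s(M,\Diff^r(N))$.
  \end{enumerate}
  In particular, \eqref{claim} holds for $r=\infty$ and admissible $s$.
\end{corollary}

\begin{proof}
  If $k=0$ and the $\eta_x$ are bounded in $C^{r+\beta}$, then
  \[
    |A_j(x,y)-A_j(x',y)|\le C\,d(x,x')^\alpha
    +C\,|\varphi_x(y)-\varphi_{x'}(y)|^\beta ,
  \]
  which is \eqref{condition} with exponent $\alpha\beta$. This always
  applies with $r-1$ in place of $r$ and $\beta=\Lip$. For $k\ge1$,
  compositions of $C^s$ maps are $C^s$, with bounds.
\end{proof}

\begin{remark}
  When \eqref{condition} holds, the derivatives of $\varphi_x^{-1}$ up
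  to order $r$ are $C^s$ in $x$ when evaluated at $\varphi_x(y)$. At a
  point independent of $x$ they need not be. Consider
  $\varphi_x(y)=h(y)+t(x)$ on the circle, with $t$ smooth and $h$ a
  diffeomorphism that is only $C^r$.
\end{remark}

\subsection{Two counterexamples}\label{sec:examples}

This subsection plays no part in the proofs above. It shows that both
corrections to \eqref{claim} are needed. Let
$B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let
$N=\T^2$ with $\T=\R/\mathbb Z$, and put
\[
  R_a(y,z)=(y+a,z),\qquad S_g(y,z)=(y,z+g(y)).
\]
Then $R_{-a}S_gR_a=S_{g(\cdot+a)}$.

The first example starts from a series of coboundaries, in the spirit of
the examples of non-Dini functions in \cite{JenkinsonZ26} and the works
cited there. We then factor it into maps that are smooth in $x$.

\begin{proposition}\label{example1}
  Let $f=B$ on $M=\T^2$, $p=0$ and $r\ge k+3$. There are $\eta,\varphi$
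  satisfying \eqref{eq:diffeo}, with
  $\eta^{\pm1}\in C^\infty(M,\Diff^r(N))$,
  $\varphi^{\pm1}\in C^s(M,\Diff^1(N))$ and $\varphi_p=\Id$, such that
  $\varphi_q$ is not $C^r$ for some $q\in M$.
\end{proposition}

\begin{proof}
  Take a point $o$ of least period $5$, an open neighborhood $V$ of $o$
  with $V,fV,\dots,f^4V$ disjoint, and $\rho\in C_c^\infty(V)$ equal to
  $1$ near $o$. Take $q\in V\setminus\{o\}$ with $f^{5n}q\to o$ as
  $n\to\pm\infty$. The points $f^{5n}q$ are distinct. So for $n\ge n_0$
  there are smooth $\chi_n:M\to[0,\frac14]$, with $\chi_n(p)=0$ and
  $\epsilon_n=\chi_n(q)>0$, such that the functions
  $\chi_n\circ f^{\pm5n}$ have pairwise disjoint supports inside
  $\{\rho=1\}$. Scale them down so that $\epsilon_n$ decreases strictly
  and $\sum_{|l|\le5n}\|\chi_n\circ f^l\|_{C^n}\le2^{-n}$. Then
  $t^\pm=\sum_n\chi_n\circ f^{\pm5n}$ are smooth.

  Choose $h\in C^r(\T)$ such that $H=h^{(r)}$ is nondecreasing on
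  $[0,\frac12]$, with $H(0)=0$ and $H(\epsilon_n)=1/n$. Put
  \[
    w_x(y)=\sum_{n\ge n_0}\ \sum_{l=-5n}^{5n-1}
    \bigl[h\bigl(y+\chi_n(f^lx)\bigr)-h(y)\bigr].
  \]
  The series converges in $C^{r-1}(M\times\T)$, because
  $h(y+c)-h(y)=c\int_0^1h'(y+\theta c)\,d\theta$. Every term has
  nonnegative $r$-th derivative in $y$ on $[0,\frac14]$. Keeping the
  terms with $l=0$ and using Fatou's lemma, we get
  \[
    \liminf_{y\downarrow0}\frac{w_q^{(r-1)}(y)-w_q^{(r-1)}(0)}{y}
    \ge\sum_nH(\epsilon_n)=\infty .
  \]
  So $w_q\notin C^r$.

  The inner sums telescope and the supports are disjoint, so
  \[
    w_{fx}-w_x=h(\cdot+t^+(x))-h(\cdot+t^-(x)).
  \]
  This vanishes unless $\rho(x)=1$. Therefore
  $S_{w_{fx}-w_x}=a_4(x)\cdots a_0(x)$, where
  \[
    a_0=R_{t^-},\quad a_1=S_{-\rho h},\quad a_2=R_{t^+-t^-},\quad
    a_3=S_{\rho h},\quad a_4=R_{-t^+}.
  \]
  Each $a_i^{\pm1}$ is in $C^\infty(M,\Diff^r(N))$ and equals $\Id$ off
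  the support of $\rho$. For $x\in V$ and $0\le i\le4$, set
  \[
    \eta_{f^ix}=a_i(x),\qquad
    \varphi_{f^ix}=a_{i-1}(x)\cdots a_0(x)\,S_{w_x}.
  \]
  At all other points set $\eta_x=\Id$ and $\varphi_x=S_{w_x}$. The two
  definitions agree when $x\in V$ is outside the support of $\rho$, and
  \eqref{eq:diffeo} holds by the factorization. The map $\varphi$, and
  hence $\varphi^{-1}$, is $C^{r-1}$ on $M\times N$, which suffices
  since $r-1\ge k+2$. Finally, $\varphi_p=\Id$ and $\varphi_q=S_{w_q}$.
\end{proof}

\begin{remark}
  Any other continuous solution is $\varphi_x\circ g$ for a fixed $g$,
  so this $\eta$ has no continuous solution with values in $\Diff^r(N)$.
  For integers $r\ge3$ the example thus also contradicts
  \cite[Corollary~1.2]{AvilaKL18}, which relies on \eqref{claim}.
\end{remark}

The second example adapts the classical function $ab\log(a^2+b^2)$,
which has bounded Laplacian and unbounded second derivatives.

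\begin{proposition}\label{example2}
  Let $s=k+\Lip$ with $k\ge1$, let $f=B\times B^k$ on $M=\T^4$, and let
  $p=0$. Then Theorem~\ref{group} with $G=\R$ and the sufficiency part
  of Theorem~\ref{diffeo} fail for every $r\ge2$.
\end{proposition}

\begin{proof}
  Let $\lambda>1$ be the larger eigenvalue of $B$. Near $p$ there are
  linear coordinates, two of which satisfy $a\circ f=\lambda a$ and
  $b\circ f=\lambda^{-k}b$. For $0<\epsilon\le1$, let $v_\epsilon$ be
  $a^kb\log(|x|^2+\epsilon^2)$ times a fixed cutoff equal to $1$ near
  $p$. Then $\partial_a^k\partial_bv_\epsilon(p)=k!\log\epsilon^2$ is
  unbounded. Near $p$, however,
  \[
    v_\epsilon\circ f-v_\epsilon
    =a^kb\,\log\frac{|fx|^2+\epsilon^2}{|x|^2+\epsilon^2}
  \]
  is homogeneous of degree $k+1$ in $(x,\epsilon)$ and smooth away from
  the origin. So $v_\epsilon\circ f-v_\epsilon$ is bounded in
  $C^{k+1}(M)$. Normalizing, we obtain smooth $v_n$ with $v_n(p)=0$,
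  $\|v_n\|_s=1$ and $\|v_n\circ f-v_n\|_s\le e^{-n^2}$. Put
  \[
    w_x(y)=\sum_{n\ge1}8^{-n}v_n(x)\cos(2\pi4^ny).
  \]
  Then $w\in C^{s,1}$, $w_p=0$, and $w_{fx}-w_x$ is in $\hat C^{s,r}$
  for all $r$. But $w\notin C^{s,2}$, since the Fourier coefficients
  $-4\pi^22^nv_n$ of $\partial_y^2w$ are unbounded in $C^s$. This is the
  example for $G=\R$.

  For diffeomorphisms take $\varphi_x=S_{w_x}$ and
  $\eta_x=S_{w_{fx}-w_x}$. Condition \eqref{condition} holds because
  $\varphi_x$ preserves the coordinate $y$.
\end{proof}

\end{document}
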